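\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wo}{\mathbf W}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{The Neumann problem of Hessian equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Robin and the classical Neumann problem of the $k$-Hessian equation, $2\le k\le n-1$, for an arbitrary finite measure on every smooth strictly $(k-1)$-convex domain, convex or not. Every solution is bounded above and below by the Wolff potential of the measure at each point of the closed domain. This gives necessary and sufficient conditions for boundedness, continuity and H\"older continuity, and the sharp range $p>n/2k$ for $L^p$ data. The main tool is the weak continuity of the $k$-Hessian operator up to a curved Neumann boundary.
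\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain with outer unit normal $\nu$, and let $2\le k\le n-1$. We study the problem
\begin{equation}\label{1.1}
\begin{cases}
\sigma_k(D^2u)=\mu &\text{in }\Ob,\\
u_\nu=-au+\varphi &\text{on }\pO,
\end{cases}
\end{equation}
where $a\ge0$ is a constant, $\varphi\in C^\infty(\Ob)$, and $\mu$ is a finite nonnegative Borel measure on $\Ob$. Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G\aa rding cone. We call $u\in C^\infty(\Ob)$ \emph{admissible} if $D^2u\in\Gamma_k$ on $\Ob$. The domain is \emph{strictly $(k-1)$-convex} if the second fundamental form $\II$ of $\pO$ lies in $\Gamma_{k-1}$.

The Dirichlet problem has both a classical and a weak theory. Caffarelli-Nirenberg-Spruck \cite{CNS} solved it for smooth data on strictly $(k-1)$-convex domains. Trudinger \cite{T97} treated $L^p$ data with $p>n/2k$. Trudinger-Wang \cite{TW1,TW2} proved the weak continuity of $\sigma_k$ and allowed measure data, and Labutin \cite{La} proved the two-sided Wolff potential estimate. See \cite{PV,He,LMZ,U} for later developments.

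For the Neumann problem, Lions-Trudinger-Urbas \cite{LTU} settled the case $k=n$, for which Wang \cite{W92} also constructed generalized solutions. For $2\le k\le n-1$, classical solutions were found by Trudinger \cite{T87} on balls, and by Ma-Qiu \cite{MQ} and Qiu-Xia \cite{QX} on uniformly convex domains. Chen-Zhang \cite{CZ} treated Hessian quotients on convex, strictly $(k-1)$-convex domains, and asked whether convexity can be dropped. For large $a$ it can, by Jiang-Trudinger \cite{JT}. In general the classical answer is negative: Lyu \cite{Ly} recently gave smooth data with no $C^2$ solution when $3\le k\le n-2$. He also proved $W^{2,p}$ and Schauder estimates on uniformly convex domains for positive continuous right hand sides.

These results for $2\le k\le n-1$ all concern bounded right hand sides, and the Alexandrov maximum principle reaches only $L^{n/k}$. We show that the theory of Trudinger-Wang and Labutin holds for \eqref{1.1}, up to the boundary, on all strictly $(k-1)$-convex domains. In particular the question of Chen and Zhang has a positive answer for weak solutions, even for arbitrary measures.

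\begin{definition}\label{def}
A function $u\in L^1(\Omega)$ is a \emph{weak solution} of \eqref{1.1} if there are admissible $u_j$ with $(u_j)_\nu=-au_j+\varphi_j$ on $\pO$, such that $u_j\to u$ in $L^1(\Omega)$, $\varphi_j\to\varphi$ in $C^1(\Ob)$, and $\sigma_k(D^2u_j)\,dx\to\mu$ weakly as measures on $\Ob$.
\end{definition}

Write $\Omega_r(x)=\Omega\cap B_r(x)$. We give a weak solution its upper semicontinuous values $u(x)=\lim_{r\to0}\operatorname{ess\,sup}_{\Omega_r(x)}u$ on $\Ob$. The Wolff potential is
\[
\Wo^\mu(x,r)=\int_0^r\Big(\frac{\mu(B_t(x))}{t^{n-2k}}\Big)^{1/k}\frac{dt}t,\qquad \Wo^\mu(x)=\Wo^\mu(x,2\operatorname{diam}\Omega).
\]
Throughout, $\Phi=|\varphi|_{C^1(\Ob)}$.

\begin{theorem}\label{thR}
Let $\Omega$ be strictly $(k-1)$-convex and $a>0$. Then \eqref{1.1} has a weak solution for every $\mu$ and $\varphi$. Every weak solution satisfies
\begin{equation}\label{1.2}
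C^{-1}\Wo^\mu(x)-C\Phi\le -u(x)\le C\,\Wo^\mu(x)+C\Phi\qquad\text{for all }x\in\Ob,
\end{equation}
where $C$ depends only on $n,k,a$ and $\Omega$.
\end{theorem}

The classical Neumann problem contains an unknown constant.

\begin{theorem}\label{thN}
Let $\Omega$ be strictly $(k-1)$-convex. For every $\mu$ and $\varphi$ there are a constant $c$ and a weak solution $u$ of
\begin{equation}\label{1.3}
\sigma_k(D^2u)=\mu\ \text{ in }\Ob,\qquad u_\nu=c+\varphi\ \text{ on }\pO,\qquad \sup u=0 .
\end{equation}
Every such pair satisfies, with $C=C(n,k,\Omega)$ and for all $x\in\Ob$,
\begin{gather*}
C^{-1}\mu(\Ob)^{1/k}-C\Phi\le c\le C\mu(\Ob)^{1/k}+\Phi,\\
C^{-1}\Wo^\mu(x)-C\Phi\le c-u(x)\le C\,\Wo^\mu(x)+C\Phi .
\end{gather*}
\end{theorem}

The next two theorems need no curvature condition on $\pO$.

\begin{theorem}\label{thH}
Let $u$ be a weak solution of \eqref{1.1}, and let $0<\alpha<1$.
\begin{enumerate}
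\item $u\in C(\Ob)$ if and only if $\Wo^\mu(\cdot,r)\to0$ uniformly on $\Ob$ as $r\to0$.
\item $u\in C^\alpha(\Ob)$ if and only if $r^{2k-n-k\alpha}\mu(B_r(x))$ is bounded for $x\in\Ob$ and $0<r<1$.
\end{enumerate}
In particular, if $\mu=f\,dx$ with $f\in L^p(\Omega)$, $p\ge1$ and $p>n/2k$, then $u\in C^\alpha(\Ob)$ whenever $\alpha\le 2-\frac n{kp}$.
\end{theorem}

\begin{theorem}\label{thW}
Let $u_j$ be admissible with $(u_j)_\nu=-au_j+\varphi_j$ on $\pO$. If $u_j\to u$ in $L^1(\Omega)$ and $\varphi_j\to\varphi$ in $C^1(\Ob)$, then $\sigma_k(D^2u_j)\,dx$ converges weakly on $\Ob$. The limit depends only on $u$, $a$ and $\varphi$.
\end{theorem}

As applications, the maximum principle of Kuo-Trudinger \cite{KT} and the Hessian Sobolev inequality of Wang \cite{W94} hold with a Robin condition in place of the Dirichlet condition.

\begin{corollary}\label{cor}
Let $\Omega$ be strictly $(k-1)$-convex and $a>0$.
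\begin{enumerate}
\item Suppose $A^{ij}(x)X_{ij}\ge\sigma_k(X)^{1/k}$ for all $x\in\Omega$ and $X\in\Gamma_k$. Let $q\ge k$, $q>n/2$ and $0\le g\in C(\Ob)$. If $v\in C^2(\Ob)$, $A^{ij}v_{ij}\ge-g$ in $\Omega$ and $v_\nu+av\le0$ on $\pO$, then $\sup v\le C(n,k,q,a,\Omega)\|g\|_{L^q}$.
\item If $k<n/2$, every admissible $u$ with $u_\nu+au=0$ on $\pO$ satisfies
\[
\|u\|_{L^{n(k+1)/(n-2k)}}^{k+1}\le C(n,k,a,\Omega)\int_\Omega(-u)\,\sigma_k(D^2u).
\]
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem}
By Theorem \ref{thW}, a weak solution and its boundary data determine the measure $\mu$. Inside $\Omega$ it is the Hessian measure of \cite{TW2}. If a weak solution $u$ is admissible and $\Omega$ is strictly $(k-1)$-convex, we shall see that $\psi=\varphi-au-u_\nu\ge0$ on $\pO$ and
\begin{equation}\label{1.4}
\mu=\sigma_k(D^2u)\,dx+\Big(\int_0^\psi\sigma_{k-1}(D^2_Tu+t\,\II)\,dt\Big)dS .
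\end{equation}
Here $D_T^2u$ is the restriction of $D^2u$ to the tangent plane. So $u$ satisfies the boundary condition pointwise exactly when $\mu(\pO)=0$.
\end{remark}

\begin{remark}
The range $p>n/2k$ is sharp. For $k\le n/2$, a density which equals $|x|^{-2k}|\log|x||^{-k}$ near $0\in\Ob$ lies in $L^{n/2k}$ there, but its potential at $0$ is infinite.
\end{remark}

\begin{remark}
We do not prove uniqueness within the class of Definition \ref{def}. For $a>0$ and $\mu=f\,dx$, Section 6 gives a distinguished solution which depends continuously on $f$.
\end{remark}

The difficulty is that $u_\nu$ is not the conormal derivative of $\sigma_k$. The boundary data do not determine the flux through $\pO$, and reflection in a curved boundary destroys admissibility. Lemma \ref{lemA} and the first step of Lemma \ref{lemB} follow the interior scheme of \cite{TW2}, and the new point there is the control of the boundary terms. We then derive the potential estimate by compactness, in the manner of Caffarelli \cite{Ca}, instead of the Poisson modifications of \cite{La}. For the global estimate we cut the measure into pieces of small support, so that in a limit the boundary condition can be lost at only one point, and we show that this point is removable.

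Section 2 contains algebraic facts and the results that we quote. Section 3 proves the integral estimates and Theorem \ref{thW}. The local and the global estimates are in Sections 4 and 5. Section 6 proves Theorems \ref{thR} and \ref{thN} and Corollary \ref{cor}.

\section{Preliminaries}

We fix $a_0>0$ and assume $0\le a\le a_0$. The mean of $u$ over $E$ is written $(u)_E$.

\subsection{Elementary symmetric functions}
Let $T_l^{ij}(A)=\partial\sigma_{l+1}/\partial A_{ij}$, with $\sigma_0=1$, $\sigma_{-1}=0$ and $T_{-1}=0$. Then
\[
\operatorname{tr}T_l=(n-l)\sigma_l,\qquad T_{l-1}A=\sigma_lI-T_l,\qquad D_jT_l^{ij}(D^2u)=0 .
\]
The following facts are standard \cite{W09}. The cone $\overline\Gamma_k$ is convex, and $\sigma_k^{1/k}$ is superadditive on it. The restriction of $A\in\overline\Gamma_k$ to a hyperplane lies in $\overline\Gamma_{k-1}$. For $A,B\in\overline\Gamma_k$ and $l\le k-1$,
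\[
0\le T_l(A)\le T_l(A+B),\qquad T_l(A)\cdot B\ge0,\qquad |A|\le\sigma_1(A).
\]
The next inequality is from \cite{TW2}.

\begin{proposition}\label{prop2.1}
Let $A\in\overline\Gamma_k$, $1\le l\le k-1$ and $q_l=\frac{n(k-l)}{n-k}$. Then
\[
-\frac l{q_l}\sigma_lI\le T_{l-1}A\le\sigma_lI .
\]
\end{proposition}

\begin{proof}
The upper bound is $T_l\ge0$. Let $\lambda\in\Gamma_k$, and let $\lambda|i$ be $\lambda$ with $\lambda_i$ removed. By $\sigma_k(\lambda)>0$ and Newton's inequalities,
\[
-\lambda_i<\frac{\sigma_k(\lambda|i)}{\sigma_{k-1}(\lambda|i)}\le\frac{l(n-k)}{k(n-l)}\frac{\sigma_l(\lambda|i)}{\sigma_{l-1}(\lambda|i)} .
\]
Hence $\sigma_l(\lambda)\ge\frac{n(k-l)}{k(n-l)}\sigma_l(\lambda|i)$, which is the lower bound.
\end{proof}

We write $\sigma_l[u]$ and $T_l[u]$ for the values at $D^2u$. On the boundary, $\sigma_l'[u]$ and $T_l'[u]$ denote the values at $D_T^2u$, and $b$ is the tangential part of $D^2u\,\nu$. Differentiating the expansion $\sigma_{l+1}=\sigma'_{l+1}+u_{\nu\nu}\sigma_l'-T'_{l-1}(b,b)$ gives
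\begin{equation}\label{2.1}
T_l(\xi,\nu)=(\xi\cdot\nu)\,\sigma_l'-T'_{l-1}(b,\xi_T)\qquad\text{for all }\xi\in\mathbb R^n .
\end{equation}

\subsection{Known results}
A \emph{$k$-convex function} is a subharmonic function whose mollifications have Hessian in $\overline\Gamma_k$. By \cite{TW2} it has a Hessian measure $\mu_k[u]$, which is weakly continuous under $L^1_{\rm loc}$ convergence.

\begin{proposition}\label{propLip}
If $u$ is $k$-convex in $B_{2/3}$ and $\mu_k[u]=0$, then $|u|_{C^{0,1}(B_{1/2})}\le C(n,k)\|u\|_{L^1(B_{2/3})}$.
\end{proposition}

Indeed, $u$ is continuous and locally bounded in terms of its $L^1$ norm, by \cite{La} for $k\le n/2$ and by \cite{TW2} for $k>n/2$. By \cite{CNS} and the comparison principle of \cite{TW1}, it is on smaller balls a uniform limit of smooth solutions of $\sigma_k=1/j$. The interior gradient estimate \cite{T97,CW} applies to these.

\begin{proposition}[{\cite[Theorem 4.2]{JT}, see also \cite[Section 1]{Ly}}]\label{propJT}
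Let $\Omega$ be strictly $(k-1)$-convex. There is $N_0(n,k,\Omega)$ such that for $N\ge N_0$ and $f,\varphi\in C^\infty(\Ob)$ with $f>0$, the problem $\sigma_k[u]=f$, $u_\nu+Nu=\varphi$ has an admissible solution.
\end{proposition}

\begin{proposition}\label{propWH}
There are $r_0$ and $C$, depending on $\Omega$ and $a_0$, with the following property. Let $v\in H^1(\Omega)$ satisfy weakly $\Delta v\le0$ and $v_\nu+av\ge-K$, where $K\ge0$. If $x\in\Ob$, $r\le r_0$ and $v\ge0$ in $\Omega_{2r}(x)$, then
\[
(v)_{\Omega_r(x)}\le C\big(\inf_{\Omega_r(x)}v+Kr\big).
\]
If $v\ge0$ in $\Omega$, then $(v)_\Omega\le C(\inf_\Omega v+K)$.
\end{proposition}

This is the weak Harnack inequality \cite[Theorem 8.18]{GT}. To apply it, write the boundary term as the integral of a divergence, flatten the boundary and reflect. The last assertion follows by a chain of balls.

\section{Integral estimates and weak continuity}

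We first work on a normalized piece of the domain. For a smooth function $h$ on the closed unit ball of $\mathbb R^{n-1}$ with $-2\le h(0)\le0$, put
\[
\omega_\rho=B_\rho\cap\{x_n>h(x')\},\qquad\Sigma_\rho=B_\rho\cap\{x_n=h(x')\},\qquad \omega=\omega_1,\quad\Sigma=\Sigma_1 .
\]
The set $\Sigma$ may be empty. We extend $\nu$ independently of $x_n$. We say that $u\in C^\infty(\overline\omega)$ satisfies $(H_\eps)$ if
\[
D^2u\in\overline\Gamma_k,\qquad u_\nu=g:=-au+\varphi\ \text{ on }\Sigma,\qquad |Dh|_{C^1},\ a,\ |\varphi|_{C^1}\le\eps .
\]
Let $w=w(u)=(1+u^2+|Du|^2)^{1/2}$. Differentiating the boundary condition tangentially, we find
\begin{equation}\label{3.1}
|g|+|Dg|\le C\eps w\ \text{ in }\omega,\qquad |b|\le C\eps w\ \text{ on }\Sigma .
\end{equation}
Let $\psi$ be Lipschitz and vanish near $\partial B_1$. By \eqref{2.1} and the divergence theorem, for $l\le k-1$,
\begin{equation}\label{3.2}
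\int_\Sigma\psi\,\sigma_l'=\int_\omega T_l^{ij}D_i(\psi\nu_j)\le C\int_\omega\big(|T_lD\psi|+|\psi|\sigma_l\big).
\end{equation}
We fix $s=k+1/n$. Then $s-l<q_l$ for $1\le l\le k-1$.

\subsection{Integral estimates}

\begin{lemma}\label{lemA}
There is $\eps_0(n,k)>0$ such that if $u$ satisfies $(H_{3\eps_0})$, $\int_\omega|u|\le K$ and $\rho<1$, then
\[
\int_{\omega_\rho}\Big(\sigma_k+\sum_{l=0}^{k-1}w^{s-l}\sigma_l\Big)+\int_{\Sigma_\rho}\Big(\sigma'_{k-1}+\sum_{l=0}^{k-2}w^{s-l}\sigma_l'\Big)\le C(n,k,K,\rho).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$ denote a cutoff function with $0\le\eta\le1$.

\emph{Step 1.} We bound $F(\rho)=\int_{\omega_\rho}w$. By \eqref{3.1}, and by \eqref{3.2} with $l=0$,
\[
\int_\omega\eta\,\Delta u=-\int_\omega Du\cdot D\eta+\int_\Sigma\eta g\le C\int_\omega(\eta+|D\eta|)w .
\]
Let $\rho<\rho'<1$ and $0<\delta\le(\rho'-\rho)/2$. For $x\in\omega_\rho$ and a unit vector $e$ with $n$-th component at least $1/2$, the segment $[x,x+\delta e]$ lies in $\omega$, and
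\[
|u_e(x)|\le\frac{|u(x)|+|u(x+\delta e)|}\delta+\int_0^\delta|D^2u(x+te)|\,dt .
\]
Integrate this for $n$ independent directions and use $|D^2u|\le\Delta u$. Taking for $\delta$ a small multiple of $\rho'-\rho$, we get
\[
F(\rho)\le\tfrac12F(\rho')+C(1+K)(\rho'-\rho)^{-1}.
\]
The usual iteration gives $F(\rho)\le C(K,\rho)$.

\emph{Step 2.} Put $J_l=\int_\omega\eta^{N+l}w^{s-l}\sigma_l$, with $N\ge1$ to be chosen. We have $w\,Dw=u\,Du+D^2u\,Du$. So Proposition \ref{prop2.1} gives $|T_lDw|\le C(w\sigma_l+\sigma_{l+1})$ for $l\le k-2$. For these $l$ and $p\ge1$, \eqref{3.2} yields
\begin{equation}\label{3.3}
\int_\Sigma\eta^pw^{s-l}\sigma'_l\le C\int_\omega\eta^pw^{s-l-1}\sigma_{l+1}+C_{\eta,p}\int_\omega\eta^{p-1}w^{s-l}\sigma_l .
\end{equation}
Now let $1\le l\le k-1$ and $q=s-l<q_l$. By Proposition \ref{prop2.1} again,
\[
\operatorname{div}(w^qT_{l-1}Du)\ge l\Big(1-\frac q{q_l}\Big)w^q\sigma_l-Cw^{q+1}\sigma_{l-1}.
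\]
On $\Sigma$, \eqref{2.1} and \eqref{3.1} give
\[
w^q|T_{l-1}(Du,\nu)|\le C\eps_0\big(w^{q+1}\sigma'_{l-1}+w^{q+2}\sigma'_{l-2}\big).
\]
Multiply by $\eta^{N+l}$, integrate by parts and apply \eqref{3.3}. The result is
\[
J_l\le C\eps_0J_l+C_{\eta,N}(J_{l-1}+J_{l-2}),\qquad C=C(n,k).
\]
We fix $\eps_0$ so small that the first term is absorbed. Then $J_l\le C_{\eta,N}J_0$ for all $l\le k-1$.

\emph{Step 3.} Let $\phi=\eta^{N+1}w^s$ and $n'=n/(n-1)$. The Sobolev inequality gives
\[
\|\phi\|_{L^{n'}}\le C\|D\phi\|_{L^1}\le C(J_0+J_1)\le CJ_0 .
\]
Define $\tau\in(0,1)$ by $s(1-\tau)=1-\tau/n'$, and take $N\ge(N+1)\tau$. By H\"older's inequality,
\[
J_0\le\|\phi\|_{L^{n'}}^\tau\Big(\int_{\omega\cap\operatorname{supp}\eta}w\Big)^{s(1-\tau)}.
\]
By Step 1, $J_0\le C$. So every $J_l$ is bounded, and so are the integrals in \eqref{3.3}.

\emph{Step 4.} The bound for $\sigma'_{k-1}$ follows from \eqref{3.2}. Finally,
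\[
k\int_\omega\eta\,\sigma_k=-\int_\omega T_{k-1}(Du,D\eta)+\int_\Sigma\eta g\,\sigma'_{k-1}-\int_\Sigma\eta\,T'_{k-2}(b,D_Tu).
\]
By \eqref{3.1} and \eqref{3.2}, the right side is bounded by integrals of $w\sigma_{k-1}$ and $w^2\sigma'_{k-2}$, which we have already estimated.
\end{proof}

\subsection{Weak continuity}

\begin{lemma}\label{lemB}
For each $K$, $\zeta\in C_c^\infty(B_1)$ and $\delta>0$ there is $\tau>0$ with the following property. Let $u$ and $v$ satisfy $(H_{\eps_0})$ with the same $h$ and $a$ and with data $\varphi$ and $\tilde\varphi$. If
\[
\int_\omega(|u|+|v|)\le K,\qquad\int_\omega|u-v|+\sup|\varphi-\tilde\varphi|\le\tau,
\]
then $\big|\int_\omega\zeta(\sigma_k[u]-\sigma_k[v])\big|\le\delta$.
\end{lemma}

\begin{proof}
Consider a sequence of such pairs, on varying domains, with $\tau\to0$. We omit the index. All integrals are taken over compact subsets of $B_1$. Put
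\[
z=u-v,\qquad U=u+v,\qquad W=w(u)+w(v),
\]
and $dm_l=\sigma_l[U]\,dx$, $dm_l'=\sigma_l'[U]\,dS$. We have $W\le C(w(U)+w(U+u))$, $\sigma_l[U]\le\sigma_l[U+u]$ and $\sigma'_l[U]\le\sigma'_l[U+u]$. So Lemma \ref{lemA}, applied to $U$ and $U+u$, gives
\begin{equation}\label{3.4}
\int W^{s-l}dm_l\le C\quad(l\le k-1),\qquad\int W^{s-l}dm'_l\le C\quad(l\le k-2),
\end{equation}
and $m'_{k-1}$ is bounded. Since $s>k$, the function $W^{k-l}$ is uniformly integrable for each of the measures in \eqref{3.4}.

\emph{Step 1.} Let $E_\gamma=\{|z|>\gamma\}$. We claim that
\begin{equation}\label{3.5}
m_l(E_\gamma)\to0,\qquad m_l'(E_\gamma)\to0\qquad\text{for }\gamma>0,\ 0\le l\le k-1 .
\end{equation}
Let $\eta$ be a cutoff function and $\psi=\eta\min\{(|z|-\gamma/2)_+,1\}$. Then $\psi$ vanishes outside $E_{\gamma/2}$, and $|D\psi|\le CW$. By \eqref{3.2},
\[
\int\psi\,dm_l'\le C\int_{E_{\gamma/2}}W\,dm_l .
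\]
So the claim for $m_l$ implies the claim for $m_l'$. For $m_0$ it is clear. For $l\ge1$, integration by parts with \eqref{2.1} and \eqref{3.1} gives
\begin{align*}
l\int\psi\,dm_l&=-\int_\omega T_{l-1}[U](DU,D\psi)+\int_\Sigma\psi\,T_{l-1}[U](DU,\nu)\\
&\le C\int_{E_{\gamma/2}}\big(W^2dm_{l-1}+W\,dm'_{l-1}+W^2dm'_{l-2}\big).
\end{align*}
This tends to zero by induction, and \eqref{3.5} follows. Since $|z|\le W$, we conclude that
\begin{equation}\label{3.6}
\int|z|\,dm_{k-1}+\int|z|W\,dm'_{k-2}+\int|z|\,dm'_{k-1}\to0 .
\end{equation}
For the last term we used \eqref{3.2} with $\psi=\eta(|z|-\gamma)_+$ and then let $\gamma\to0$.

\emph{Step 2.} We claim that
\begin{equation}\label{3.7}
\int_\Sigma T'_{k-2}[U](D_Tz,D_Tz)\to0 .
\end{equation}
The part over $E_\gamma$ is at most $C\int_{E_\gamma}W^2dm'_{k-2}$, which tends to zero. For the remaining part, let $G(t)=(\gamma^2+t^2)^{1/2}$ and $V=U+G(z)$. Then $|DV|\le2W$ and
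\[
D^2V=(1+G')D^2u+(1-G')D^2v+G''\,Dz\otimes Dz\in\overline\Gamma_k .
\]
The matrix $Q=\frac d{dt}T_{k-1}[U+tV]\big|_{t=0}$ is therefore nonnegative. It is divergence free, its trace is $(n-k+1)\,T_{k-2}[U]\cdot D^2V$, and on $\Sigma$
\[
Q(\nu,\nu)=T'_{k-2}[U]\cdot D_T^2V\ge G''(z)\,T'_{k-2}[U](D_Tz,D_Tz).
\]
Let $\tilde\eta$ be a cutoff function equal to $1$ on the support of $\eta$. Two integrations by parts give
\begin{align*}
\int_\Sigma\eta\,Q(\nu,\nu)&=\int_\omega Q^{ij}D_i(\eta\nu_j)\le C\int_\omega\tilde\eta\;T_{k-2}[U]\cdot D^2V\\
&\le C\int\big(W\,dm_{k-2}+W\,dm'_{k-2}+W^2dm'_{k-3}\big)\le C,
\end{align*}
with $C$ independent of $\gamma$. Since $G''\ge1/(3\gamma)$ on $[-\gamma,\gamma]$, the part of \eqref{3.7} outside $E_\gamma$ is at most $C\gamma$. This proves \eqref{3.7}.

\emph{Step 3.} Let $u_t=tu+(1-t)v$ and $T=T_{k-1}[u_t]$. Then
\[
\int_\omega\zeta(\sigma_k[u]-\sigma_k[v])=\int_0^1\Big(\int_\omega z\,T\cdot D^2\zeta+\int_\Sigma\big[\zeta\,T(Dz,\nu)-z\,T(D\zeta,\nu)\big]\Big)dt .
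\]
As $D^2(U-u_t)\in\overline\Gamma_k$, the quantities $T_{k-1}$, $\sigma'_{k-1}$ and $T'_{k-2}$ of $u_t$ are bounded by those of $U$. Also $|z_\nu|\le|z|+\tau$, and $|b|\le CW$ for $u_t$. Expand the boundary terms by \eqref{2.1}. By \eqref{3.6}, every term tends to zero except possibly $\int_\Sigma\zeta\,T'_{k-2}[u_t](b,D_Tz)$. The square of this term is at most
\[
C\int W^2dm'_{k-2}\cdot\int_\Sigma T'_{k-2}[U](D_Tz,D_Tz),
\]
which tends to zero by \eqref{3.7}.
\end{proof}

We return to $\Omega$. Let $u$ be admissible with $u_\nu=-au+\varphi$, and let $x\in\Ob$, $m\in\mathbb R$ and $\Lambda>0$. After a rotation, the function
\begin{equation}\label{3.8}
\tilde u(y)=\Lambda^{-1}\big(u(x+ry)-m\big)
\end{equation}
satisfies $(H_\eps)$ whenever $r\le r_0(\eps,a_0,\Omega)$ and $r(\Phi+a|m|)\le\eps\Lambda$. By covering and Lemma \ref{lemA},
\begin{equation}\label{3.9}
\|u\|_{W^{1,k}(\Omega)}+\Big(\int_\Omega\sigma_k[u]\Big)^{\frac1k}+\Big(\int_{\pO}\sigma'_{k-1}[u]\Big)^{\frac1{k-1}}\le C(\|u\|_{L^1(\Omega)}+\Phi).
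\end{equation}

\begin{proof}[Proof of Theorem \ref{thW}]
The masses are bounded by \eqref{3.9}. By \eqref{3.8}, a partition of unity and Lemma \ref{lemB}, the sequence $\int_\Omega\zeta\sigma_k[u_j]$ is Cauchy for each $\zeta\in C^\infty(\Ob)$. So the measures converge. Interlacing two sequences shows that the limit depends only on $u$, $a$ and $\varphi$.
\end{proof}

\section{Local potential estimates}

\subsection{Decay of the oscillation}

\begin{lemma}\label{lemC}
For $0<\alpha<1$ there are $\lambda\in(0,\frac14)$ and $\eps\in(0,\eps_0)$, depending only on $n,k,\alpha$, with the following property. If $u$ satisfies $(H_\eps)$, $(|u|)_\omega\le1$ and $\int_\omega\sigma_k[u]\le\eps^k$, then
\[
\big(|u-(u)_{\omega_\lambda}|\big)_{\omega_\lambda}\le\lambda^\alpha .
\]
\end{lemma}

\begin{proof}
Let $u_j$ satisfy the hypotheses on $\omega^j$ with $\eps_j\to0$. After passing to a subsequence, $h_j$ tends in $C^2$ to a constant $-t\le0$. By Lemma \ref{lemA}, we may assume that $u_j$ tends to a function $u$ on $\omega^\infty=B_1\cap\{x_n>-t\}$, locally in $L^s$ and weakly in $W^{1,s}$. The same lemma shows that $u_j$ and $Du_j$ are uniformly integrable on $\omega_\rho^j$ for $\rho<1$. Let $R$ be the reflection in $\{x_n=-t\}$. The even extension $\tilde u$ of $u$ is defined on all of $B_1$.

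We claim that $\tilde u$ is $k$-convex. Let $A$ be a constant matrix with $A\cdot X\ge0$ for all $X\in\Gamma_k$. Its reflection $\bar A$ has the same property. For $0\le\zeta\in C_c^\infty(B_1)$ and $\bar\zeta=\zeta\circ R$,
\begin{align*}
0\le\int_{\omega^j}(\zeta A+\bar\zeta\bar A)\cdot D^2u_j={}&-\int_{\omega^j}\big[A(Du_j,D\zeta)+\bar A(Du_j,D\bar\zeta)\big]\\
&+\int_{\Sigma^j}(\zeta A+\bar\zeta\bar A)(Du_j,\nu).
\end{align*}
On $\Sigma^j$ we have $(\zeta A+\bar\zeta\bar A)\nu=2\zeta A_{nn}\nu+o(1)$. By \eqref{3.1} and Lemma \ref{lemA}, the boundary term tends to zero. Hence $A\cdot D^2\tilde u\ge0$ in $B_1$ as a distribution. The claim follows by duality.

Next we show that $\mu_k[\tilde u]=0$ in $B_{2/3}$. Let $v$ be a radial mollification of $\tilde u$. Then $D^2v\in\overline\Gamma_k$, and $v_n=0$ on $\{x_n=-t\}$. So $v_\nu=-a_jv+\tilde\varphi_j$ on $\Sigma^j_{3/4}$, where $\tilde\varphi_j\to0$ in $C^1$. Apply Lemma \ref{lemB} in $B_{3/4}$ to $u_j$ and $v$, with $\zeta\ge0$ equal to $1$ on $B_{2/3}$, and let $j\to\infty$. We find that $\int_{\omega^\infty\cap B_{2/3}}\sigma_k[v]$ tends to zero with the radius of mollification. By symmetry so does $\int_{B_{2/3}}\sigma_k[v]$. Thus $\mu_k[\tilde u]=0$ in $B_{2/3}$.

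By Proposition \ref{propLip}, $\tilde u$ has Lipschitz constant at most $C_0(n,k)$ in $B_{1/2}$. Fix $\lambda$ with $2C_0\lambda<\lambda^\alpha$. We have shown that every sequence as above contains terms which satisfy the conclusion. So a suitable $\eps$ exists.
\end{proof}

\subsection{The two-sided estimate}
Let $u$ be a weak solution of \eqref{1.1}. By \eqref{3.9}, $u\in H^1(\Omega)$, and it satisfies weakly $\Delta u\ge0$ and $u_\nu+au\le\varphi$. It is bounded above, by Proposition \ref{propWH} applied to $(\sup u_j)_+-u_j$. For $x\in\Ob$ put
\[
m(r)=(u)_{\Omega_r(x)},\qquad E(r)=(|u-m(r)|)_{\Omega_r(x)},\qquad M(r)=\operatorname*{ess\,sup}_{\Omega_r(x)}u .
\]

\begin{proposition}\label{propL}
Let $0<\alpha<1$, and take $\lambda$ from Lemma \ref{lemC}. There are $r_0$ and $C$, depending only on $n,k,\alpha,a_0,\Omega$, such that for $x\in\Ob$ and $r\le r_0$,
\begin{gather}
E(\lambda r)\le\lambda^\alpha E(r)+C\big(r^{2k-n}\mu(\overline{B_r(x)})\big)^{1/k}+Cr(\Phi+a|m(r)|),\label{4.1}\\
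\big(r^{2k-n}\mu(B_{r/2}(x))\big)^{1/k}\le CE(r)+Cr(\Phi+a|m(r)|),\label{4.2}\\
|u(x)-m(r)|\le C\big[E(r)+\Wo^\mu(x,2r)+r(\Phi+a|m(r)|)\big],\label{4.3}\\
\Wo^\mu(x,r/4)\le C\big[M(r)-u(x)+r(\Phi+a|M(r)|)\big].\label{4.4}
\end{gather}
\end{proposition}

\begin{proof}
For admissible $u$, use \eqref{3.8} with $m=m(r)$ and
\[
\Lambda=E(r)+\eps^{-1}r(\Phi+a|m(r)|)+\eps^{-1}\big(r^{2k-n}\mu(B_r(x))\big)^{1/k}.
\]
Lemma \ref{lemC} gives \eqref{4.1}. If we omit the last term of $\Lambda$, Lemma \ref{lemA} gives \eqref{4.2}. Both inequalities pass to the limit in Definition \ref{def}.

Proposition \ref{propWH}, applied to $M(2r)-u$, gives
\begin{equation}\label{4.5}
\tfrac12E(r)\le M(2r)-m(r)\le C\big[M(2r)-M(r)+r(\Phi+a|M(2r)|)\big].
\end{equation}
Together with $m(r)\le M(r)$, this shows that $m(r)\to u(x)$ as $r\to0$.

Let $r_i=\lambda^ir$ and $S=\sum_{i=0}^IE(r_i)$. Then $|m(r_i)-m(r)|\le CS$ for $i\le I$. Summing \eqref{4.1} gives
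\begin{equation}\label{4.6}
(1-\lambda^\alpha)S\le E(r)+C\,\Wo^\mu(x,2r)+Cr(\Phi+a|m(r)|)+Ca_0rS .
\end{equation}
For small $r_0$ the last term is absorbed. Letting $I\to\infty$ proves \eqref{4.3}.

For \eqref{4.4} we may assume that $u(x)$ is finite. Let $t_i=2^{-i}r$. By \eqref{4.2} and \eqref{4.5}, for $i\ge1$,
\[
\big(t_i^{2k-n}\mu(B_{t_i/2}(x))\big)^{1/k}\le C\big[M(t_{i-1})-M(t_i)+t_i(\Phi+a|M(t_{i-1})|)\big].
\]
Sum over $i$ and use $|M(t_i)|\le|M(r)|+M(r)-u(x)$.
\end{proof}

\begin{corollary}\label{corH}
Let $x\in\Ob$ and $R>0$. Suppose that $\mu(B_t(y))\le L^kt^{n-2k+k\alpha}$ for all $y\in\Ob\cap B_{2R}(x)$ and $t\le R$. Then
\[
|u|_{C^\alpha(\Ob\cap B_R(x))}\le C(n,k,\alpha,a_0,\Omega,R)\,(\|u\|_{L^1}+L+\Phi).
\]
The same holds, after a change on a null set, for any $u\in L^1(\Omega)$ which satisfies \eqref{4.1} for all exponents.
\end{corollary}

\begin{proof}
By \eqref{4.6}, the means $m(r_i)$ around such points $y$ are uniformly bounded. Iterating \eqref{4.1} with the exponent $(1+\alpha)/2$ gives $E(t)\le C(\|u\|_{L^1}+L+\Phi)t^\alpha$. Now apply Campanato's criterion.
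\end{proof}

\begin{proof}[Proof of Theorem \ref{thH}]
Part (2) follows from Corollary \ref{corH} and \eqref{4.2}. If $u$ is continuous, then $\Wo^\mu(\cdot,r)\to0$ uniformly by \eqref{4.4}. Conversely, suppose this holds. The means are bounded by \eqref{4.6}, so $E(r)\to0$ uniformly by \eqref{4.1}. By \eqref{4.3}, $u$ is then the uniform limit of the continuous functions $x\mapsto m(r)$. The last assertion follows from $\mu(B_r)\le C\|f\|_{L^p}r^{n-n/p}$.
\end{proof}

\section{Global estimates}

From now on $\Omega$ is strictly $(k-1)$-convex. It remains to bound $\|u\|_{L^1}$ by the total mass. To treat both boundary problems together, we write the boundary condition as
\begin{equation}\label{5.1}
u_\nu=-au+c+\varphi,\qquad (u)_\Omega=0 .
\end{equation}

\begin{lemma}\label{lemL1}
A weak solution with \eqref{5.1} satisfies $c\ge-\Phi$ and $\|u\|_{L^1}\le C(\Omega)(|c|+\Phi)$.
\end{lemma}

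\begin{proof}
We may assume that $u$ is admissible. Its maximum is nonnegative and is attained on $\pO$, at a point where $u_\nu\ge0$. So $c-a\max u\ge-\Phi$. Hence $c\ge-\Phi$, and $u_\nu\ge-2\Phi$ on $\pO$.

Let $\Delta\theta=1$ in $\Omega$ and $\theta=0$ on $\pO$. Then $\theta\le0$ and $\theta_\nu>0$. Green's formula gives $\int_{\pO}u\theta_\nu\ge\int_\Omega u=0$. Therefore $\int_{\pO}u_\nu\theta_\nu\le(c+\Phi)|\Omega|$, and so
\[
\|\Delta u\|_{L^1(\Omega)}\le\|u_\nu\|_{L^1(\pO)}\le C(|c|+\Phi).
\]
The $L^1$ estimate for the linear Neumann problem completes the proof.
\end{proof}

\subsection{Smooth right hand sides}
Classical solutions need not exist even for smooth data. We construct approximate solutions and correct their boundary condition in a thin layer.

\begin{lemma}\label{lemBL}
Let $u$ be admissible and $0<\psi\in C^\infty(\Ob)$. For small $\delta>0$ there are admissible $u^\delta$ with $|u^\delta-u|\le\delta\psi$ in $\Omega$ and
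\[
u^\delta=u,\qquad u^\delta_\nu=u_\nu+\psi,\qquad D_T^2u^\delta=D_T^2u+\psi\,\II\qquad\text{on }\pO .
\]
As $\delta\to0$, $\sigma_k[u^\delta]\,dx$ converges weakly to the right side of \eqref{1.4}.
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\pO$. Take a smooth function $\varrho$ which is negative in $\Omega$ and equals $-d+Kd^2$ near $\pO$. For large $K$ we have $D^2\varrho\in\Gamma_k$ near $\pO$, as in \cite{CNS}. Put $\chi=e^{\varrho/\delta}$ and $u^\delta=u+\delta\psi(\chi-1)$. Then $D^2u^\delta=X+\delta^{-1}\psi\chi\,D\varrho\otimes D\varrho$, where
\[
X=D^2u+\psi\chi D^2\varrho+\chi(D\psi\otimes D\varrho+D\varrho\otimes D\psi)+\delta(\chi-1)D^2\psi .
\]
The boundary values follow. Completing the square gives
\[
D^2u^\delta\ge D^2u+\psi\chi D^2\varrho-C\delta I .
\]
Since $\chi\to0$ away from $\pO$, the function $u^\delta$ is admissible for small $\delta$. Finally,
\[
\sigma_k[u^\delta]=\sigma_k(X)+\delta^{-1}\psi\chi|D\varrho|^2\,\sigma_{k-1}(X|_{D\varrho^\perp}).
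\]
The first term converges boundedly to $\sigma_k[u]$. The substitution $t=\psi\chi$ along the normals shows that the second converges to the boundary measure in \eqref{1.4}.
\end{proof}

This also proves Remark \ref{rem}. There $\psi\ge0$ because $u$ is a weak subsolution of the linear problem. Apply the lemma with $\psi+1/j$ and use Theorem \ref{thW}.

Let $0<f\in C^\infty(\Ob)$. An \emph{approximate solution} is a sequence of admissible $u_j$ with $\sigma_k[u_j]=f$ and $(u_j)_\nu+au_j\to\varphi$ uniformly on $\pO$.

\begin{lemma}\label{lemU}
\begin{enumerate}
\item The uniform limit of an approximate solution is a weak solution with $\mu=f\,dx$.
\item If $a>0$, approximate solutions exist, and they all converge uniformly to the same function $U(f,\varphi)$.
\item If $a>0$, $f^{1/k}\le\sum_if_i^{1/k}$ and $\varphi\ge\sum_i\varphi_i$, with finite sums, then $U(f,\varphi)\ge\sum_iU(f_i,\varphi_i)$.
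\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|(u_j)_\nu+au_j-\varphi|<\eps_j\to0$. Apply Lemma \ref{lemBL} to $u_j$, with an extension of
\[
\psi_j=\varphi+\eps_j-au_j-(u_j)_\nu
\]
that takes values in $(0,2\eps_j)$. Then $u_j^\delta$ satisfies the boundary condition exactly, with data $\varphi+\eps_j$. The boundary measure in \eqref{1.4} has mass at most $2\eps_j\int_{\pO}\sigma'_{k-1}[u_j^\delta]$, and this is at most $C\eps_j$ by \eqref{3.9}. A diagonal sequence satisfies Definition \ref{def}.

(2) Let $u$ and $v$ be admissible with $\sigma_k[v]\ge\sigma_k[u]$. Then $v-u$ attains its maximum on $\pO$, so
\begin{equation}\label{5.2}
a\max_{\Ob}(v-u)\le\max_{\pO}\big[(v-u)_\nu+a(v-u)\big].
\end{equation}
Hence all approximate solutions converge uniformly to one limit. To construct one, fix $N\ge\max\{N_0,2a\}$ and put $u_0=0$. By Proposition \ref{propJT} we can solve
\[
\sigma_k[u_{j+1}]=f,\qquad(u_{j+1})_\nu+Nu_{j+1}=(N-a)u_j+\varphi .
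\]
By \eqref{5.2} with $N$ in place of $a$, we have $|u_{j+1}-u_j|_{C^0}\le(1-a/N)|u_j-u_{j-1}|_{C^0}$. So $(u_j)$ is an approximate solution.

(3) This follows from \eqref{5.2} and the superadditivity of $\sigma_k^{1/k}$.
\end{proof}

\subsection{The mass controls the mean value}

\begin{proposition}\label{propG}
For $0<a\le a_0$ and $0<f\in C^\infty(\Ob)$, the number $c(f)=-a\,(U(f,0))_\Omega$ satisfies
\[
c(f)\le C(n,k,a_0,\Omega)\,\|f\|_{L^1}^{1/k}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that there are $r_1>0$ and $C$ such that
\begin{equation}\label{5.3}
c(f)\le C(\|f\|_{L^1}+\kappa)^{1/k}\quad\text{if }f\le\kappa\text{ outside a ball of radius }r_1 .
\end{equation}
Suppose not. By homogeneity there are $a_j$ and $f_j$ with $c(f_j)=1$, $\|f_j\|_{L^1}\to0$, and $f_j\le\kappa_j\to0$ outside balls which shrink to a point $x_0\in\Ob$.

The function $u_j=U(f_j,0)+1/a_j$ is a weak solution which satisfies \eqref{5.1} with $c=1$ and $\varphi=0$. By Lemma \ref{lemL1} and \eqref{3.9}, a subsequence converges in $L^1$ to a function $u$ of mean zero. This limit satisfies \eqref{4.1} with $\mu=0$. By Corollary \ref{corH}, $u\in C^\alpha(\Ob)$ for every $\alpha<1$, and $u_j\to u$ locally uniformly on $\Ob\setminus\{x_0\}$.

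Since $k<n$, we can choose $\beta$ with $\max\{0,2-n/k\}<\beta<1$. The Hessian of $|x|^\beta$ has eigenvalues $\beta|x|^{\beta-2}(1,\dots,1,\beta-1)\in\Gamma_k$. For $\tau>0$ let
\[
\phi=\tau\big(|x|^2+|x-x_0|^\beta\big).
\]
Away from $x_0$ we have $D^2\phi\in\Gamma_k$ and $\sigma_k[\phi]\ge\tau^k$. Moreover $0\le\phi\le C_1\tau$ and $\phi_\nu\le C_1\tau$, with $C_1$ independent of $\tau$. If $x_0\in\pO$, the last bound uses $|(x-x_0)\cdot\nu|\le C|x-x_0|^2$.

As $u\in C^\alpha$ with $\alpha>\beta$, the function $u-\phi$ has no minimum at $x_0$. So on a small closed ball $B$ around $x_0$ it is strictly larger than $\min_{\Ob}(u-\phi)$, and this minimum is nonpositive. By Lemma \ref{lemU} there are admissible $v_j$ with $\sigma_k[v_j]=f_j$, $|v_j-u_j|_{C^0}\to0$ and $(v_j)_\nu+a_jv_j\to1$ uniformly. For large $j$, the minimum of $v_j-\phi$ over the closure of $\Ob\setminus B$ is attained at a point $y_j\notin B$, and $v_j(y_j)\le C_1\tau+o(1)$.

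If $y_j\in\Omega$, then $\kappa_j\ge\sigma_k[v_j](y_j)\ge\tau^k$, which is false for large $j$. So $y_j\in\pO$, and $(v_j)_\nu\le\phi_\nu$ there. In the limit, $1\le(1+a_0)C_1\tau$. For small $\tau$ this is a contradiction, and \eqref{5.3} is proved.

\emph{Step 2.} Let $\{\chi_i\}$ be a finite smooth partition of unity on $\Ob$, subordinate to balls of radius $r_1$. Put $f_i=\chi_i^kf+\kappa$. Then $f^{1/k}\le\sum f_i^{1/k}$. By Lemma \ref{lemU}(3) and \eqref{5.3},
\[
c(f)\le\sum_ic(f_i)\le C(\|f\|_{L^1}+\kappa)^{1/k}.
\]
Let $\kappa\to0$.
\end{proof}

\begin{corollary}\label{corG}
For $0\le a\le a_0$, every weak solution with \eqref{5.1} satisfies
\[
C^{-1}\mu(\Ob)^{1/k}-C\Phi\le c\le C\mu(\Ob)^{1/k}+\Phi,\qquad\|u\|_{L^1}\le C\big(\mu(\Ob)^{1/k}+\Phi\big),
\]
where $C=C(n,k,a_0,\Omega)$.
\end{corollary}

\begin{proof}
We may assume that $u$ is admissible, and we put $f=\sigma_k[u]$. If $a>0$, then $u-c/a\ge U(f,0)-\Phi/a$ by \eqref{5.2}. Taking means gives $c\le C\|f\|_{L^1}^{1/k}+\Phi$. If $a=0$, the same argument with a small coefficient $a'>0$ and data $\varphi+a'u$ gives this bound with an error $a'|u|_{C^0}$, and we let $a'\to0$. The other two inequalities now follow from Lemma \ref{lemL1} and \eqref{3.9}.
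\end{proof}

\section{Existence for the boundary problems}

By a diagonal argument, weak solutions with fixed $a$ are stable under convergence of $u$ in $L^1$, of $\varphi$ in $C^1$, and of $\mu$ in the weak sense. By \eqref{3.9}, a family of weak solutions with $\|u\|_{L^1}+\Phi$ bounded is precompact in $L^1$. We also use that
\begin{equation}\label{6.1}
C^{-1}\mu(\Ob)^{1/k}\le\Wo^\mu(x)\le\Wo^\mu(x,r_0/4)+C\mu(\Ob)^{1/k}.
\end{equation}

\subsection{Proof of Theorem \ref{thR}}
Let $u$ be a weak solution. Then $u-(u)_\Omega$ satisfies \eqref{5.1} with $c=-a(u)_\Omega$. By Corollary \ref{corG},
\begin{equation}\label{6.2}
\|u\|_{L^1}\le C\big(\mu(\Ob)^{1/k}+\Phi\big).
\end{equation}
Now \eqref{4.3} with $r=r_0$ gives the upper bound in \eqref{1.2}.

By the maximum principle for the approximating functions, $v=\Phi/a-u\ge0$. Proposition \ref{propWH} gives $\|v\|_{L^1}\le Cv(x)$ for every $x\in\Ob$. So $\mu(\Ob)^{1/k}\le C(v(x)+\Phi)$ by \eqref{3.9}. By \eqref{4.4}, $\Wo^\mu(x,r_0/4)$ has the same bound. With \eqref{6.1}, this is the lower bound in \eqref{1.2}.

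For existence, choose smooth positive $f_j$ with $f_j\,dx\to\mu$ weakly on $\Ob$. The weak solutions $U(f_j,\varphi)$ are bounded in $L^1$ by \eqref{6.2}. A subsequence converges to a weak solution of \eqref{1.1}. \qed

\begin{remark}
Let $f,g$ be smooth and positive. If $h>|f-g|$ is smooth, then $f^{1/k}\le g^{1/k}+h^{1/k}$. So Lemma \ref{lemU}(3) and \eqref{1.2} give
\[
|U(f,\varphi)-U(g,\varphi)|\le C\,\Wo^{|f-g|dx}.
\]
In the same way, \eqref{6.2} bounds the $L^1$ norm of the left side by $C\|f-g\|_{L^1}^{1/k}$. Hence $f\mapsto U(f,\varphi)$ has a unique continuous extension to nonnegative $f\in L^1$, and its values are weak solutions. For $p\ge1$ with $p>n/2k$, it is H\"older continuous of exponent $1/k$ from $L^p$ to $C(\Ob)$.
\end{remark}

\subsection{Proof of Theorem \ref{thN}}
The bounds for $c$ are in Corollary \ref{corG}. Since $\sup u=0$, Proposition \ref{propWH} gives $\|u\|_{L^1}\le C(|c|+\Phi)$. The pointwise bounds follow from \eqref{4.3}, \eqref{4.4} and \eqref{6.1}, applied with the data $c+\varphi$, and from $|c|\le c+2\Phi$.

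For existence, first let $\mu=f\,dx$ with $f$ smooth and positive. For $0<a\le1$ write $U(f,\varphi)=u_a-c_a/a$ with $(u_a)_\Omega=0$. By Corollaries \ref{corG} and \ref{corH}, $c_a$ and $|u_a|_{C^{1/2}(\Ob)}$ are bounded independently of $a$. Along a sequence $a\to0$ we have $c_a\to c$ and $u_a\to u$ uniformly. A diagonal choice from the approximate solutions for these $a$, shifted by $c_a/a$, gives admissible $v_j$ with
\[
\sigma_k[v_j]=f,\qquad v_j\to u,\qquad (v_j)_\nu\to c+\varphi\qquad\text{uniformly}.
\]
By Lemma \ref{lemU}(1), $(u-\sup u,c)$ solves \eqref{1.3}.

For general $\mu$, take $f_j\,dx\to\mu$ as before and normalize the solutions to have mean zero. By Corollary \ref{corG}, the constants and the $L^1$ norms are bounded. Pass to a subsequence and subtract the supremum of the limit. \qed

\subsection{Proof of Corollary \ref{cor}}
(1) Take a smooth $f>g^k$ and an approximate solution $u_j$ with $\varphi=0$. The matrix $A$ is nonnegative, and $A^{ij}(v+u_j)_{ij}\ge f^{1/k}-g>0$. So the maximum of $v+u_j$ is on $\pO$, and the boundary conditions show that it is at most $o(1)$. Hence
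\[
v\le-U(f,0)\le C\,\Wo^{f\,dx}\le C\|f\|_{L^{q/k}}^{1/k}.
\]
Let $f\to g^k$ uniformly.

(2) We argue as in Verbitsky \cite{V}. Let $\mu=\sigma_k[u]\,dx$, let $G$ be the Bessel kernel of order $2k/(k+1)$, and put $g=(G*\mu)^{1/k}$. By \cite[Section 4.5]{AH}, we have the pointwise bound $\Wo^\mu\le C\,G*g$ and Wolff's inequality $\int g^{k+1}\le C\int\Wo^\mu\,d\mu$. The two halves of \eqref{1.2} turn these into
\[
|u|\le C\,G*g,\qquad\int_{\mathbb R^n}g^{k+1}\le C\int_\Omega(-u)\,\sigma_k[u].
\]
The Sobolev embedding for Bessel potentials completes the proof. \qed

\end{document}
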